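\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\diag}{\mathop{\rm diag}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\F}{{\cal F}}
\newcommand{\ff}{\mathfrak f}

\begin{document}

\title{Complex eigenvalues and eigenvector non-orthogonality of the Wigner reaction matrix in absorbing systems of all three Dyson classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For more than one scattering channel, the mean density of complex eigenvalues of the Wigner reaction matrix of an absorbing system has been known only for broken time-reversal invariance, and only within the nonlinear $\sigma$-model. I derive this density for $\beta=1,2,4$, for any number $M$ of channels and for arbitrary couplings. I also derive the mean self-overlap of the eigenvectors. The formulas hold for an arbitrary medium probed through an ergodic contact, and are exact for a finite number of internal modes. The proof rests on flux conservation and a maximum principle. Explicit limits are given for chaotic cavities, including Gaussian Hamiltonians, and for thick semi-infinite wires. For $\beta=1$ the continuation rule used in the unitary class is shown to fail already for two channels.
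\end{abstract}

\section{\small Introduction}

Let waves be sent through $M$ channels onto a disordered or chaotic sample with Hamiltonian $H$. In the Heidelberg approach \cite{VWZ} their scattering is encoded in the Wigner reaction matrix $K$:
\begin{equation}\label{SK}
S=\frac{1-iK}{1+iK},\qquad K=W^\dagger\frac1{E+i\alpha-H}W,\qquad W^\dagger W=\Gamma=\diag(\gamma_1,\dots,\gamma_M).
\end{equation}
Here $\gamma_c>0$ are the channel couplings and $\alpha>0$ accounts for uniform losses. The matrix $iK$ is essentially the impedance measured in microwave experiments. We take $E=0$. The regime of interest is that of finite $\eta=2\pi\alpha/\Delta$, where $\Delta$ is the mean level spacing.

Losses make $K$ non-normal. Its eigenvalues $K_c=u_c-iv_c$ lie in the lower half-plane, and its spectral projectors $P_c$ are not orthogonal. We study the two densities
\begin{equation}\label{defs}
\rho(u,v)=\Big\langle\sum_{c=1}^M\delta(u-u_c)\delta(v-v_c)\Big\rangle,\qquad
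{\cal O}(u,v)=\Big\langle\sum_{c=1}^M O_c\,\delta(u-u_c)\delta(v-v_c)\Big\rangle,
\end{equation}
where $O_c=\Tr P_c^\dagger P_c$ is the self-overlap of Chalker and Mehlig \cite{CM}. The ratio ${\cal O}/\rho$ is the mean squared condition number of an eigenvalue found at $u-iv$. It measures the sensitivity of that eigenvalue to errors in $K$.

For $M=1$ the two densities coincide, and they are known in all symmetry classes \cite{SSF,FSS}. For general $M$ and $\beta=2$, Fyodorov \cite{F23} expressed $\rho$ through the order parameter function (OPF) of the $\sigma$-model; see also \cite{FST} and the review \cite{FS26}. His method was analytic continuation of a two-point function, and he left $\beta=1,4$ open.

The closest related work concerns resonances. Their density is obtained by differentiating a mean log-determinant in $\alpha$. That log-determinant was computed with the $\sigma$-model for orthogonal cavities by Sommers, Fyodorov and Titov \cite{SFT}, and for all classes and geometries by Kurilov and Ostrovsky \cite{KO}. Up to elementary terms it is the $\sigma$-model counterpart of our potential $\ff$, so integrals of the type used below have appeared before. For thick wires, the OPF was found within the $\sigma$-model in \cite{SO} ($\beta=2$) and \cite{KhO} (all classes). For a wire with all of its modes attached, the law of the boundary admittance is studied in \cite{F26}. To my knowledge, neither $\rho$ for $\beta=1,4$ nor ${\cal O}$ for any $\beta$ has been given for $M>1$.

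The present paper determines both densities in all three classes, with proofs that use neither supersymmetry nor a saddle-point approximation. Theorem 1 is exact for every finite number of modes and every medium. Theorem 2 treats cavities and wires.

\section{\small Derivation of the main results}

\subsection{\small General exposition of the method}

Put $\theta=\beta/2$. We call a complex matrix \emph{admissible} if it is symmetric ($\beta=1$), arbitrary ($\beta=2$), or self-dual with $2\times2$ blocks ($\beta=4$). Kramers pairs are counted once. Thus for $\beta=4$ the symbol $\Tr$ is half the usual trace, and $\det$ is the square root of the usual determinant, a Pfaffian for self-dual matrices.

We describe the sample in the scattering language of \cite{BB}. The medium has $n\ge M$ modes and an admissible reflection matrix $r$ with $\|r\|<1$. The law of $r$ is arbitrary, and $R_1,\dots,R_n$ denote the eigenvalues of $r^\dagger r$. The medium is joined to the lead by an ergodic contact. This is an independent matrix $U$ from the circular ensemble C$\beta$E of size $N=M+n$, with blocks $U_{11},\dots,U_{22}$. Then
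\begin{equation}\label{model}
S_0=U_{11}+U_{12}\,r\,(1-U_{22}r)^{-1}U_{21},\qquad K=-i\,\Gamma^{1/2}\frac{1-S_0}{1+S_0}\,\Gamma^{1/2}.
\end{equation}
Almost surely $\|S_0\|<1$, so $\Im K<0$. Appendix C shows that (\ref{SK}) with a Gaussian $H$ has the same large-size limit as a special case of (\ref{model}).

For an admissible $N\times N$ matrix $Z$ define
\begin{equation}\label{fdef}
f_N=\big\langle\ln|\det(1-UZ)|^2\big\rangle_U .
\end{equation}
By invariance, $f_N$ depends only on the squared singular values $x_1,\dots,x_N$ of $Z$. It vanishes if all $x_j\le1$, as one sees by averaging over $U\to e^{i\phi}U$. For $\beta=2$ this function is equivalent to the density found in \cite{WF}. We shall also use the variables
\[
X_j=\frac{1+x_j}{1-x_j},\qquad y_j=\frac1{X_j}\in[-1,1].
\]

Let $B$ be an admissible $M\times M$ matrix, and put $B_0=\Gamma^{-1/2}B\,\Gamma^{-1/2}$ and $D=-1+2i(B_0+i)^{-1}$. From (\ref{model}) and the Schur complement formula,
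\[
\det(B-K)=\det(B+i\Gamma)\,\frac{\det(1-U\diag(D,r))}{\det(1-U\diag(-1,r))}.
\]
The logarithm of the modulus of the denominator has zero mean. Hence
\begin{equation}\label{Phi}
\Phi(B):=\big\langle\ln|\det(B-K)|^2\big\rangle=\ln|\det(B+i\Gamma)|^2+\ff,\qquad \ff:=\big\langle f_N\big(\diag(D,r)\big)\big\rangle_r .
\end{equation}
At $B=z=u-iv$ the arguments of $f_N$ are $x_{M+j}=R_j$ and
\begin{equation}\label{g}
x_c=\frac{g_c+1}{g_c-1},\qquad X_c=-g_c,\qquad g_c=\frac{u^2+v^2+\gamma_c^2}{2\gamma_cv}\ge1 .
\end{equation}
The density $\rho$ is the Laplacian of $\Phi(z)/4\pi$. The difficulty is that the $x_j$ lie on both sides of $1$.

The overlap comes from the other second derivatives of the same function. Let $d_j$ be the diagonal entries of $Z$, and put $H_{jj}=\partial_{d_j}\bar\partial_{d_j}$. For $j\ne k$, let $H_{jk}$ be the sum of $\partial_w\bar\partial_w$ over the entries $w$ of the block $(j,k)$, multiplied by $\frac14,1,\frac12$ for $\beta=1,2,4$. For $\beta=1,4$ the block $(k,j)$ varies along with it. With $\|b\|^2=\Tr b^\dagger b$, this normalization gives
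\begin{equation}\label{Hdet}
H_{jk}|\det A|^{2s}=s^2\,\|(A^{-1})_{kj}\|^2\,|\det A|^{2s},\qquad A={\rm const}-Z .
\end{equation}
Now switch on one entry $w$ of the block $(j,k)$ in a diagonal $Z$. This increases $x_j+x_k$ by $2|w|^2$ for $\beta=1$, and by $|w|^2$ otherwise. The product $x_jx_k$ acquires no term in $w\bar w$. So on invariant functions, with $e_j=x_j\partial_{x_j}$,
\begin{equation}\label{Hrad}
H_{jj}=x_j^{-1}e_j^2,\qquad H_{jk}=\theta\,\frac{e_j-e_k}{x_j-x_k}.
\end{equation}

Near a simple eigenvalue, $(z-K)^{-1}\simeq P_c/(z-K_c)$. Letting $s\to0$ in (\ref{Hdet}) therefore gives
\begin{equation}\label{Ohess}
{\cal O}=\frac1\pi\sum_{c,c'=1}^MH_{cc'}\Phi(B)\Big|_{B=z},
\end{equation}
with derivatives taken in $B$. Appendix B justifies the averaging and the restriction to scalar $B$. The map $B\mapsto D$ is holomorphic, and at $B=z$ it satisfies
\[
|\delta D_{cc'}|^2=\frac{|\delta B_{cc'}|^2}{v^2(g_c-1)(g_{c'}-1)} .
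\]
Introduce the operators
\begin{equation}\label{L}
L_j^{(N)}=\partial_j(X_j^2-1)\partial_j+\theta\sum_{k\le N,\;k\ne j}\frac{(X_j^2-1)\partial_j-(X_k^2-1)\partial_k}{X_j-X_k},\qquad \partial_j=\frac{\partial}{\partial X_j}.
\end{equation}
Since $e_j=\frac12(X_j^2-1)\partial_j$, Eqs.\ (\ref{Hrad}) and (\ref{Ohess}) give ${\cal O}=(4\pi v^2)^{-1}\sum_cL_c^{(M)}\ff$. These operators are even under $X\to-X$, so here they may be written in the variables $g_1,\dots,g_M$. It remains to compute $f_N$.

\subsection{\small Computations for the three symmetry classes}

We show that $f_N$ and an explicit integral solve the same Dirichlet problem.

\medskip\noindent{\bf Differential equations.}
Take $Z$ diagonal, and put $A=U^{-1}-Z$ and $G=A^{-1}$. Unitarity of $A+Z$, which is flux conservation, reads
\[
G^\dagger(1-Z^\dagger Z)G=1+ZG+G^\dagger Z^\dagger .
\]
Multiply the $j$th diagonal entry by $s^2|\det A|^{2s}$, use (\ref{Hdet}), and average. For $F_s=\langle|\det A|^{2s}\rangle$ we get
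\[
\sum_k(1-x_k)H_{jk}F_s=s^2F_s-2s\,e_jF_s .
\]
This holds classically for $s>1$, where $|\det A|^{2s}$ is of class $C^2$. By analyticity in $s$ it holds in the sense of distributions for all $s>0$. Divide by $s$ and let $s\downarrow0$. Then $(F_s-1)/s\to f_N$ locally in $L^1$, and the right-hand side tends to zero. By (\ref{Hrad}) the result is
\begin{equation}\label{PDE}
L_j^{(N)}f_N=0,\qquad j=1,\dots,N,
\end{equation}
on the set $\Omega$ where the $X_j$ are finite and distinct, with $|X_j|>1$. These are Hua's equations in radial form, or Muirhead's hypergeometric system with zero upper parameters \cite{Hua}. The sum ${\cal L}=\sum_jL_j^{(N)}$ is elliptic on $\Omega$, whatever the signs of the $X_j$. In particular $f_N$ is smooth there.

\medskip\noindent{\bf Integral solutions.}
Let the variables $t_a$ stand for $(\lambda;p_1,p_2)$, $(\lambda;p)$ and $(\lambda_1,\lambda_2;p)$ when $\beta=1,2,4$, respectively. Give each $\lambda$ the exponent $q_a=1$ and each $p$ the exponent $q_a=-\theta$, so that $\sum_aq_a=0$. Put
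\begin{equation}\label{Psi}
P(t)=\prod_{j=1}^N(1+y_jt),\qquad \Psi=\prod_{j,a}(1+y_jt_a)^{q_a},
\end{equation}
with principal branches. Let $g_*\le\infty$ be the smallest zero of $P$ in $(1,\infty)$. Let ${\cal C}$ be the upward line $\Re p=p_*$, where $1<p_*<g_*$. Define
\begin{align}
I_1[\Psi]&=\frac{i}{4\pi}\int_{-1}^1\!d\lambda\,(1-\lambda^2)\!\!\iint\limits_{\Im p_1>\Im p_2}\!\!\frac{(p_1-p_2)\,\Psi\;dp_1dp_2}{\sqrt{1-p_1^2}\sqrt{1-p_2^2}\,(p_1-\lambda)^2(p_2-\lambda)^2},\label{I1}\\
I_2[\Psi]&=\frac1{2\pi i}\int_{-1}^1\!d\lambda\int_{\cal C}\frac{\Psi\,dp}{(p-\lambda)^2},\label{I2}\\
I_4[\Psi]&=\frac1{8\pi i}\iint\limits_{1>\lambda_1>\lambda_2>-1}\!\!\frac{(\lambda_1-\lambda_2)\,d\lambda_1d\lambda_2}{\sqrt{(1-\lambda_1^2)(1-\lambda_2^2)}}\int_{\cal C}\frac{(p^2-1)\,\Psi\,dp}{(p-\lambda_1)^2(p-\lambda_2)^2}.\label{I4}
\end{align}
In (\ref{I1}) both $p_1$ and $p_2$ run upwards along one vertical line with $\lambda<\Re p<1$.

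Only the convergence of (\ref{I1}) at $\lambda=1$ needs comment. Deform the line into the lower half of ${\cal C}$, the two edges of the cut $[1,p_*]$, and the upper half of ${\cal C}$. On the edges put $p=\cosh\tau$. The part with both variables on the edges is odd under $(\tau_1,\tau_2)\to(-\tau_2,-\tau_1)$, so it vanishes. What remains converges absolutely, and the $\lambda$-integrand is $O((1-\lambda)^{-1/2})$. All three integrals are therefore analytic in the $y_j>-1$.

In each case the weight multiplying $\Psi$ is proportional to
\[
\mu=\prod_a(t_a^2-1)^{q_a^2/\theta-1}\prod_{a<b}(t_a-t_b)^{2q_aq_b/\theta}.
\]
We claim an identity of the kind familiar from Selberg-type integrals and deformed Calogero--Sutherland operators \cite{Kan}:
\begin{equation}\label{kernel}
\mu\,L_j^{(N)}\Psi=-\theta\sum_a\frac{\partial}{\partial t_a}\left[\frac{(t_a^2-1)\,\mu\Psi}{X_j+t_a}\right].
\end{equation}
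To prove it, set $\varphi(X)=\sum_aq_a/(X+t_a)$, so that $\partial_j\ln\Psi=\varphi(X_j)$. Also set
\[
w(X)=(X^2-1)\varphi(X)=-\sum_aq_at_a+\sum_a\frac{q_a(t_a^2-1)}{X+t_a}.
\]
Adding and subtracting the term $k=j$ in (\ref{L}) gives
\[
L_j^{(N)}\Psi=\big[(1-\theta)w'+w\varphi\big](X_j)\,\Psi-\theta\sum_a\frac{t_a^2-1}{X_j+t_a}\,\frac{\partial\Psi}{\partial t_a}.
\]
So (\ref{kernel}) says that the rational function
\[
(1-\theta)w'(X)+w(X)\varphi(X)+\frac\theta\mu\sum_a\frac{\partial}{\partial t_a}\frac{(t_a^2-1)\mu}{X+t_a}
\]
is zero. It vanishes at infinity. Its double pole at $X=-t_a$ has coefficient $(t_a^2-1)(q_a-1)(q_a+\theta)=0$. Its residue there is
\[
2t_a(\theta-q_a^2)+(t_a^2-1)\Big[\theta\,\partial_{t_a}\ln\mu-2q_a\sum_{b\ne a}\frac{q_b}{t_a-t_b}\Big]=0 .
\]
This proves (\ref{kernel}).

Integrating (\ref{kernel}) produces no boundary terms. The bracket vanishes at $p=\infty$ and on the diagonals $p_1=p_2$, $\lambda_1=\lambda_2$. At $\lambda=\pm1$ it vanishes because of the factor $\lambda^2-1$; for $\beta=1$ one integrates over $p_1,p_2$ first and uses the bound above. Hence $I_\beta[\Psi]$ solves (\ref{PDE}).

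\medskip\noindent{\bf Identification.}
We prove by induction on $N$ that
\begin{equation}\label{key}
f_N=I_\beta[\Psi].
\end{equation}
For $N=0$ both sides are zero, as follows by sending $p_*\to\infty$. Let $h=f_N-I_\beta[\Psi]$.

First, $h$ extends continuously to the closed cube $y\in[-1,1]^N$. For $I_\beta[\Psi]+\ln P(1)$ such an extension is established in Appendix A. For $f_N$ we have
\[
f_N+\ln P(1)=\Big\langle\ln\big|\det\big(\diag\sqrt{1+y_j}-U\diag\sqrt{1-y_j}\,\big)\big|^2\Big\rangle .
\]
The determinant is a polynomial in $U$ whose coefficients are continuous in $y$. It never vanishes identically on the ensemble, as diagonal $U$ show. On a compact connected analytic manifold, the logarithms of such a compact family are uniformly integrable. So the average is continuous in $y$.

Second, $h=0$ whenever some $y_j=0$. Say $j=N$, and take $d_N=1$. Then
\[
\det(1-UZ)=(1-U_{NN})\det(1-U'Z'),
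\]
where $Z'$ omits $d_N$, and $U'$ results from closing the last channel as in (\ref{model}). The matrix $U'$ is unitary and admissible, and it inherits the invariance of $U$. It is therefore a C$\beta$E matrix of size $N-1$. Since $\langle\ln|1-U_{NN}|\rangle=0$, we get $f_N=f_{N-1}$. The integral reduces in the same way, so the induction hypothesis applies.

Finally, we use the barrier $b=b_1-b_2$, where
\[
b_1=\sum_j\ln\frac{|X_j|+1}{|X_j|-1},\qquad b_2=\sum_{j<k}\ln|X_j-X_k| .
\]
Since $(X_j^2-1)\partial_jb_1=-2\,{\rm sgn}X_j$, we have ${\cal L}b_1\le0$. A direct calculation gives
\[
{\cal L}b_2=N(N-1)+4\theta\binom N3+(2\theta-1)\sum_{j\ne k}\frac{X_j^2-1}{(X_j-X_k)^2}\ge0 .
\]
Thus ${\cal L}b\le0$. On $\Omega\cap\{\max|X_j|\le\Lambda\}$ the function $b$ is bounded below, say by $-C_\Lambda$. It tends to $+\infty$ when $X_j\to\pm1$ or $X_j\to X_k$. Apply the maximum principle to $\pm h-\epsilon(b+C_\Lambda)$ and let $\epsilon\to0$. This bounds $|h|$ by its supremum over $\max|X_j|=\Lambda$. That supremum tends to zero as $\Lambda\to\infty$, by the two preceding paragraphs. Hence $h=0$, which is (\ref{key}).

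\medskip
We now average over the medium, which enters only through
\begin{equation}\label{OPF}
\F=\Big\langle\prod_{j=1}^n\prod_a\Big(1+\frac{1-R_j}{1+R_j}\,t_a\Big)^{q_a}\Big\rangle_r .
\end{equation}
This is the finite-$n$ version of the OPF. On the contours $\Re p\ge\lambda$, so the averaged product has modulus at most $1$, and the average commutes with the integrals. The continuity on the closed cube shows that $\Phi(z)$ is bounded near $z=-i\gamma_c$. The eigenvalue distribution thus has no atoms at these points. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it For the model (\ref{model}) with $\beta\in\{1,2,4\}$, any $n\ge M\ge1$, any couplings and any law of $r$,
\begin{equation}\label{main1}
\ff(g_1,\dots,g_M)=I_\beta\Big[\F\,\prod_{c=1}^M\prod_a\big(1-t_a/g_c\big)^{q_a}\Big].
\end{equation}
With $g_c$ given by (\ref{g}), and away from the points $u-iv=-i\gamma_c$, which carry no eigenvalue mass,
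\begin{equation}\label{main2}
\rho=\frac1{4\pi}\Big(\frac{\partial^2}{\partial u^2}+\frac{\partial^2}{\partial v^2}\Big)\ff,\qquad
{\cal O}=\frac1{4\pi v^2}\sum_{c=1}^ML_c^{(M)}\ff .
\end{equation}
At coinciding $g_c$ the operators $L_c^{(M)}$ are understood by continuity.}

\medskip\noindent{\bf Remark 1.} For equivalent channels $g_c=g$, and $\rho=(4\pi v^2)^{-1}\partial_g(g^2-1)\partial_g\ff$. When $\beta=2$, closing ${\cal C}$ to the right gives
\[
\ff=\frac{(-1)^{M-1}}{(M-1)!}\int_{-1}^1d\lambda\,(g-\lambda)^M\,\partial_g^{M-1}\frac{\F(\lambda;g)}{(g-\lambda)^2}.
\]
This is the main formula of \cite{F23}, which is thus exact once the OPF is defined by (\ref{OPF}). When $\beta=4$ the same step gives
\begin{multline*}
\ff=-\frac{1}{4\,(2M-1)!}\iint\limits_{\lambda_1>\lambda_2}d\lambda_1d\lambda_2\,\frac{(\lambda_1-\lambda_2)(g-\lambda_1)^M(g-\lambda_2)^M}{\sqrt{(1-\lambda_1^2)(1-\lambda_2^2)}}\\
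\times\partial_g^{2M-1}\frac{(g^2-1)\,\F(\lambda_1,\lambda_2;g)}{(g-\lambda_1)^2(g-\lambda_2)^2}.
\end{multline*}

\medskip\noindent{\bf Remark 2.} For $\beta=1$ and distinct $g_c$, the whole contour can be folded onto $[1,\infty)$. Put $\chi(p)=\prod_c(g_c-p-i0)^{-1/2}$. Each $p_a$ lies on the upper or the lower edge, and the four choices add up to
\begin{equation}\label{real}
\ff=\frac1\pi\int_{-1}^1\!d\lambda\,(1-\lambda^2)\prod_c(g_c-\lambda)\!\!\iint\limits_{p_1>p_2>1}\!\!\frac{(p_1-p_2)\,\F\,\Im\chi(p_1)\Re\chi(p_2)\,dp_1dp_2}{\sqrt{(p_1^2-1)(p_2^2-1)}\,(p_1-\lambda)^2(p_2-\lambda)^2}.
\end{equation}
For $M=2$ we need $p_2<g_1<p_1<g_2$. Letting $g_1,g_2\to g$ gives the result for two equivalent channels:
\begin{equation}\label{two}
\ff=\frac1{\sqrt{g^2-1}}\int_{-1}^1d\lambda\int_1^gdp\,\frac{(1-\lambda^2)\,\F(\lambda;g,p)}{\sqrt{p^2-1}\,(p-\lambda)^2}.
\end{equation}

The rule of \cite[Remark 2]{F23} is to take the jump of the channel factor across the cut. Applied to the orthogonal weight, it would replace $\Im\chi(p_1)\Re\chi(p_2)$ in (\ref{real}) by $\Im[\chi(p_1)\chi(p_2)]$. The extra term $\Re\chi(p_1)\Im\chi(p_2)$ vanishes for $M=1$. For $M=2$ it changes $\int_1^g$ in (\ref{two}) into $\int_1^g-\int_g^\infty$. This adds a singularity of order $(g-1)^{-1/2}$, whereas the true $\ff+2\ln(g-1)$ is bounded. So that rule does not extend to $\beta=1$.

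\medskip\noindent{\bf Remark 3.} Suppose that $\F$ converges pointwise as $n\to\infty$. Since $|\F|\le1$, the integral (\ref{main1}) converges too, locally uniformly for $g_c>1$. It is analytic in the $g_c$, so all derivatives converge. Both formulas (\ref{main2}) therefore survive the limit. We apply this to two media.

\medskip
A \emph{chaotic cavity} with uniform losses has $(1-R_j)/(1+R_j)=\eta/n$ for all $j$. Then
\begin{equation}\label{F0d}
\F\to\exp\Big(\eta\sum_aq_at_a\Big)=
\begin{cases}
e^{-\eta(p_1+p_2-2\lambda)/2},&\beta=1,\\
e^{-\eta(p-\lambda)},&\beta=2,\\
e^{-\eta(2p-\lambda_1-\lambda_2)},&\beta=4.
\end{cases}
\end{equation}
The overlap simplifies here. Put $y=\eta/n$ and separate the terms $k>M$ in the equation $L_c^{(N)}f_N=0$. For these, $(X_k^2-1)\partial_k\ff=-(1-y^2)\partial_\eta\ff$. This gives, exactly,
\[
L_c^{(M)}\ff=\frac{\theta\eta}{1+yg_c}\Big[(1-y^2)\partial_\eta-(g_c^2-1)\partial_{g_c}\Big]\ff .
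\]
All terms other than $\partial_\eta\ff$ converge locally uniformly as $n\to\infty$, hence so does $\partial_\eta\ff$. In the limit,
\begin{equation}\label{O0d}
{\cal O}=\frac{\beta\eta}{8\pi v^2}\Big[M\partial_\eta-\sum_{c=1}^M(g_c^2-1)\partial_{g_c}\Big]\ff .
\end{equation}
For $M=1$ and $\beta=2$ this equals $(2\pi v^2)^{-1}e^{-\eta g}[\eta\cosh\eta+(\eta g-1)\sinh\eta]$. That is the known density $\rho$ \cite{FSS}, as it must be.

For a \emph{semi-infinite absorbing wire} we take as input the law derived from the DMPK theory in \cite{BPB}. The variables $\ell_j=R_j/(1-R_j)>0$ have joint density proportional to
\begin{equation}\label{Lag}
\prod_{j<k}|\ell_j-\ell_k|^\beta\prod_{j=1}^n e^{-\kappa^2\ell_j/8n},
\end{equation}
where $\kappa^2$ is proportional to the absorption rate. The thick-wire limit, in which localization is fully operative, is $n\to\infty$ at fixed $\kappa$. Put $w_a=\kappa\sqrt{(1+t_a)/2}$. Let $w_1,w_2$ refer to the two variables of the same kind and $w_0$ to the third, and set $s_\pm=(w_1\pm w_2)/2$. Appendix D proves that $\F$ tends to the following combinations of modified Bessel functions ${\rm I}_\nu,{\rm K}_\nu$:
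\begin{align}
\beta=1:&\quad s_+{\rm K}_1(s_+)\,{\rm I}_0(w_0)+\frac{w_0^2+w_1w_2}{2w_0}\,{\rm K}_0(s_+)\,{\rm I}_1(w_0),\label{W1}\\
\beta=4:&\quad \sum_\pm\Big[s_\pm {\rm I}_1(s_\pm)\,{\rm K}_0(w_0)+\frac{w_0^2\pm w_1w_2}{2w_0}\,{\rm I}_0(s_\pm)\,{\rm K}_1(w_0)\Big].\label{W4}
\end{align}
These play the role of the $\sigma$-model zero modes of \cite{KhO}, and I claim no priority for such closed forms. What we need is that they are the limits of (\ref{OPF}).

No eigenvalues are lost in either limit. By Appendix A, $f_N+\sum_c\ln(1-1/g_c)$ is bounded in terms of $M$ and $\sum_{j>M}y_j$ alone. This sum equals $\eta$ for the cavity, and it has bounded mean for the wire (Appendix D). A uniformly bounded potential cannot develop an atom, so none forms at $-i\gamma_c$. Taking $p_*=g_*/2$ shows that the limiting $\ff$ and its derivatives decay faster than any power of $g_*=\min_cg_c$. Gauss's theorem applied to (\ref{Phi}) then gives total mass $M$. Together with Appendix C we obtain the second result.

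\medskip\noindent{\bf Theorem 2.} {\it Fix $M$ and $\Gamma$, and let $n\to\infty$. Away from the points $-i\gamma_c$, the densities $\rho$ and ${\cal O}$ converge locally uniformly to (\ref{main1})--(\ref{main2}). The function $\F$ is (\ref{F0d}) for the cavity, where (\ref{O0d}) also holds, and is (\ref{W1}) or (\ref{W4}) for the wire with $\beta=1$ or $4$. The limiting $\rho$ has mass $M$. Moreover, let $H$ in (\ref{SK}) be an $N\times N$ GOE, GUE or GSE matrix with limiting spectrum $[-2,2]$, and let $\alpha=\eta/2N$. Then the mean eigenvalue distribution of $K$ converges weakly to the cavity density $\rho$.}

\medskip
In conclusion, the eigenvalue density and the mean self-overlap of the reaction matrix are two second derivatives of one explicit integral, in each Dyson class. For Gaussian Hamiltonians we have proved convergence of $\rho$ only. Convergence of ${\cal O}$ would need, in addition, uniform integrability of the $O_c$. Correlations between different eigenvalues are not addressed here.

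\vspace{6mm}\noindent{\bf Appendix A: continuity of $I_\beta[\Psi]+\ln P(1)$ on the closed cube.}

\smallskip\noindent
The singularity at $y_j=-1$ arises because a zero of $P$ pinches the contour at $p=\lambda=1$. We remove it by moving the $p$-contour through the points $\lambda>0$.

For $\beta=2$, use the line $\Re p=\frac12$ when $\lambda<0$ and the line $\Re p=-\frac12$ when $\lambda>0$. On both lines $|1+y_jp|\ge\frac12$, so these integrals are continuous on the cube. The residue at $p=\lambda$ adds $-\int_0^1(P'/P)\,d\lambda=-\ln P(1)$, as required.

For $\beta=1,4$ we need the analogue of this residue. On a straight oriented path consider the ordered integral
\[
J(t)=\iint_{s_1\text{ after }s_2}\frac{(s_1-s_2)\,k(s_1)k(s_2)}{(s_1-t)^2(s_2-t)^2}\,ds_1ds_2 .
\]
Let $t$ be an interior point of the path, near which $k$ is analytic and nonzero. Denote by $J_+$ and $J_-$ the values obtained by indenting the path so that $t$ lies on its left and on its right, respectively. Then
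\begin{equation}\label{jump}
J_+-J_-=-2\pi i\,k(t)^2Q'(t),\qquad Q=T+4\ln k,
\end{equation}
where
\[
T(t)=\lim_{\epsilon\to0}\Big[\frac{T_\epsilon(t)}{k(t)}+2\ln\epsilon\Big],\qquad T_\epsilon(t)=\int_{|s-t|>\epsilon}\frac{k(s)\,|ds|}{|s-t|}.
\]
The path is either the segment $[-1,1]$, or the vertical line through $t$, which moves with $t$.

To prove (\ref{jump}), indent by semicircles of radius $\epsilon$ and put $\xi=s-t$. The integrand equals $k(s_1)k(s_2)(\xi_1^{-1}\xi_2^{-2}-\xi_1^{-2}\xi_2^{-1})$. Let ${\cal B}$ be the integral of $k\xi^{-2}$ over the later straight piece minus that over the earlier one. The corresponding difference for $k\xi^{-1}$ is $T_\epsilon$. For either path one finds ${\cal B}=T_\epsilon'+2k'+o(1)$, by differentiation for the segment and by integration by parts for the line. The terms with exactly one variable on a semicircle contribute
\[
2\pi i\,(k'T_\epsilon-k{\cal B})=-2\pi i\,k^2\big[(T_\epsilon/k)'+2k'/k\big]+o(1)
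\]
to $J_+-J_-$. When both variables are on a semicircle, expand $k(s_1)k(s_2)=k^2+kk'(\xi_1+\xi_2)+\cdots$. The endpoints are opposite, so the two ordered integrals are $-2k^2\int d\xi/\xi^2$ and $-2kk'\int d\xi/\xi$. The first is the same for both semicircles. The second contributes $-4\pi i\,kk'$. Higher terms are $O(\epsilon)$, and (\ref{jump}) follows.

\smallskip
\emph{The case $\beta=1$.} Take $k(s)=[(1-s^2)P(s)]^{-1/2}$, so that $I_1=\frac{i}{4\pi}\int_{-1}^1J_+k^{-2}d\lambda$. By (\ref{jump}),
\[
I_1=\frac i{4\pi}\int_{-1}^0\frac{J_+}{k^2}\,d\lambda+\frac i{4\pi}\int_0^1\frac{J_-}{k^2}\,d\lambda+\frac12\big[Q(1^-)-Q(0)\big].
\]
Evaluate $J_\pm$ on the lines $\Re p=\pm\frac12$. The two integrals and $Q(0)$ are then continuous on the cube. To find $Q(1^-)$, fix $y$ and put $s=\lambda+i(1-\lambda)\sigma$. The ratio $k(s)/k(\lambda)$ is $(1-i\sigma)^{-1/2}$ times factors of modulus at most $1$, which tend to $1$ as $\lambda\to1$. By dominated convergence, $T=2\ln(1-\lambda)+{\rm const}+o(1)$, with a constant independent of $y$. Hence $Q(1^-)=-2\ln P(1)+{\rm const}$, which proves the claim.

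\smallskip
\emph{The case $\beta=4$.} Take $k(s)=P(s)(1-s^2)^{-1/2}$ and the path $[-1,1]$, so that $I_4=-\frac1{8\pi i}\int_{\cal C}Jk^{-2}dp$. Deform ${\cal C}$ into the imaginary axis, the two edges of $[0,1-\delta]$, and the circle $|p-1|=\delta$. The imaginary axis gives a function continuous on the cube, because $|P|\ge1$ there and $J$ is polynomial in $y$. By (\ref{jump}), the edges give $-\frac14[Q(1-\delta)-Q(0)]$.

Now rescale $1-s$ and $1-p$ by $\delta$, and let $\delta\to0$. The circle contribution is scale invariant to leading order, and its factors $P$ cancel. It therefore tends to a constant independent of $y$. The same rescaling gives $T(1-\delta)=2\ln\delta+{\rm const}+o(1)$. Hence $Q(1^-)=4\ln P(1)+{\rm const}$, which proves the claim.

\smallskip
In all these representations, a factor $1+y_jt$ with $y_j\ge0$, or its inverse, is at most $e^{Cy_j}$ in modulus wherever it exceeds $1$. This gives the bound in terms of $M$ and $\sum_{j>M}y_j$ used before Theorem 2.

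\vspace{6mm}\noindent{\bf Appendix B: justification of Eq.\ (\ref{Ohess}).}

\smallskip\noindent
Consider the maps $K\mapsto AKA^\dagger+B_1$. Here $A$ is invertible and $B_1$ is Hermitian, both real, complex or quaternion real according to $\beta$. These maps act transitively on the admissible matrices with $\Im K<0$. Each is induced by a fractional linear map of $U$, namely by a barrier placed in the lead. This multiplies the circular measure by a Poisson kernel \cite{Br}, which tends uniformly to $1$ as the map tends to the identity. It follows that $K$ has a continuous density $\pi_K$, and that such maps change $\pi_K$ by a factor $1+o(1)$, uniformly.

Let $\omega=\pi^{-1}\sum_{c,c'}H_{cc'}\ln|\det C|^2$, a positive measure on admissible matrices $C$. Write $C=z-C'$ with $C'$ traceless. Near a simple eigenvalue $z_c(C')$, the logarithm is $\ln|z-z_c(C')|^2$ plus a pluriharmonic function, and the gradient of $z_c$ is the projector $P_c$. Thus $\omega=\sum_cO_c(C')\,\delta(z-z_c(C'))\,d^2z\,dC'$.

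Define $I(B)=\int\pi_K(B-C)\,\omega(dC)$. Splitting $K$ into its trace and traceless parts shows that ${\cal O}=I(z)$. On the other hand, $I=\pi^{-1}\sum H_{cc'}\Phi$ for almost every $B$. Under $C\mapsto ACA^\dagger$ with $A\to1$, the measure $\omega$ also changes by a factor $1+o(1)$. By transitivity, $I$ is continuous on $\Im B<0$. By (\ref{key}), $\Phi$ is smooth near $B=z$ when $z\ne-i\gamma_c$. The two functions therefore agree at $B=z$.

\vspace{6mm}\noindent{\bf Appendix C: Gaussian Hamiltonians.}

\smallskip\noindent
We may take $\Gamma=1$, since $\Gamma$ enters both models by the same congruence. For the cavity take $r=\varrho$, a scalar with $(1-\varrho^2)/(1+\varrho^2)=\eta/n$. By the Schur complement formula, the $M\times M$ corner of $-i(1+\varrho U)(1-\varrho U)^{-1}$ equals $-i(1+\varrho S_0)(1-\varrho S_0)^{-1}$. The matrices $S_0$ and $-S_0$ have the same law, and $\varrho\to1$. So it suffices to compare this corner with the corner of $(i\alpha-H)^{-1}$.

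Both corners have the form $\sum_m\xi_m\xi_m^\dagger\,h_N(\varepsilon_m)$. Here $\xi_m/\sqrt N$ consists of the first $M$ components of the $m$th eigenvector. The $\varepsilon_m$ are the eigenphases of $U$, or the eigenvalues of $-H$, in units of the mean spacing at the origin. In both cases
\[
h_N(\varepsilon)\to\frac1{\pi(\varepsilon+i\eta/2\pi)}.
\]
The eigenvectors are Haar distributed and independent of the $\varepsilon_m$. Any fixed number of the $\xi_m$ become independent standard Gaussian vectors, and the $\varepsilon_m$ converge to the same Sine$_\beta$ process. The sums over $|\varepsilon_m|\le\Lambda$ thus have the same limit law.

The remainder is controlled as in \cite{bead}. Given the $\varepsilon_m$, its mean is $\sum h_N(\varepsilon_m)$ times the identity, and its variance is $O(\sum|h_N(\varepsilon_m)|^2)$. We have $h_N=O(|\varepsilon|^{-1})$, while $h_N'$ and the even part of $h_N$ are $O(\varepsilon^{-2})$. By \cite{NV}, the number of points in an interval of rescaled length $\ell$ deviates from its uniform or semicircular prediction by $O(\ln(2+\ell))$ in mean square, uniformly in $N$. These predictions are even in $\varepsilon$. Summation by parts shows that the remainder tends to zero in probability as $\Lambda\to\infty$, uniformly in $N$.

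The two corners therefore converge in law to the same matrix, whose imaginary part is almost surely negative definite. Eigenvalues depend continuously on the matrix, so the mean eigenvalue distributions have the same weak limit.

\vspace{6mm}\noindent{\bf Appendix D: the thick wire.}

\smallskip\noindent
Put $\zeta_j=\kappa^2\ell_j/(8n\theta)$ and $\nu_a=w_a^2/(8n\theta)$. The weight in (\ref{Lag}) becomes $e^{-\theta\zeta}$, and
\[
\F=\Big\langle\prod_{j,a}(\zeta_j+\nu_a)^{q_a}\Big\rangle .
\]
Consider the domain in which the real part of each $\nu_a$ of type $p$ exceeds the modulus of each $\nu_a$ of type $\lambda$. It contains our contours, and there $\F$ is analytic with $|\F|\le1$. By Montel's theorem it is enough to identify any subsequential limit $F$, as a function of the $w_a^2$.

\smallskip
\emph{Equations.} Let $\sigma=\sum_j(\zeta_j+\nu_a)^{-1}$ and $\sigma_2=\sum_j(\zeta_j+\nu_a)^{-2}$. Integrate by parts with the vector field $\sum_j\zeta_j(\zeta_j+\nu_a)^{-1}\partial_{\zeta_j}$. Without the product inside the average, this gives
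\[
\big\langle\theta\nu_a\sigma^2+(1-\theta)\nu_a\sigma_2+\theta\nu_a\sigma\big\rangle=\theta n .
\]
For $\nu_a>0$ we have $\sigma_2\le\sigma^2$, so
\begin{equation}\label{sig}
\nu_a\langle\sigma^2\rangle\le2n .
\end{equation}
Taking $t_a=0$ shows that $\langle\sum_{j>M}y_j\rangle=\nu_a\langle\sigma\rangle$ is bounded in $n$.

With the product inserted, use $1-\theta-q_a=-\theta/q_a$ to combine $\sigma^2$ and $\sigma_2$ into a second derivative. Writing $\partial_a=\partial/\partial\nu_a$, we get
\[
\frac{\theta\nu_a}{q_a^2}\,\partial_a^2\F+\Big(1+\frac{\theta\nu_a}{q_a}\Big)\partial_a\F+\sum_{b\ne a}\frac{(q_b/q_a)\nu_a\partial_a\F-\nu_b\partial_b\F}{\nu_a-\nu_b}=\theta n\F .
\]
Divide by $n$ and let $n\to\infty$. For both $\beta=1$ and $\beta=4$ we obtain the same system, where subscripts on $F$ denote derivatives in $w_a$:
\begin{equation}\label{sys}
F_{00}+\frac3{w_0}F_0=F+2(Y_1+Y_2),\qquad
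F_{ii}+\frac{w_1F_1-w_2F_2}{w_1^2-w_2^2}+Y_i=\frac F4\quad(i=1,2).
\end{equation}
Here $Y_i=(w_0F_0+2w_iF_i)/(w_0^2-w_i^2)$. The system expresses every repeated derivative through lower ones. A solution is thus fixed by its eight square-free derivatives at one regular point, and the solution space has dimension at most $8$.

\smallskip
\emph{Solutions.} Let $V$ and $\tilde V$ solve $V''+V'/s=V$. We claim that
\[
F^\pm[V,\tilde V]=-s_\pm V'(s_\pm)\,\tilde V(w_0)+\frac{w_0^2\pm w_1w_2}{2w_0}\,V(s_\pm)\,\tilde V'(w_0)
\]
solves (\ref{sys}). The system is even in $w_2$, so it suffices to take the upper sign. Differentiation gives
\[
Y_1=\frac{V\tilde V}2-\frac{w_2V'\tilde V'}{2w_0},\qquad Y_2=\frac{V\tilde V}2-\frac{w_1V'\tilde V'}{2w_0},
\]
\[
F_{00}+\frac3{w_0}F_0=F+2V\tilde V-\frac{2s_+V'\tilde V'}{w_0},\qquad
F_{11}+\frac{w_1F_1-w_2F_2}{w_1^2-w_2^2}=\frac F4-\frac{V\tilde V}2+\frac{w_2V'\tilde V'}{2w_0}.
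\]
These relations are (\ref{sys}). Choosing the sign and $V,\tilde V\in\{{\rm I}_0,{\rm K}_0\}$ gives eight solutions. The next paragraph, applied to a vanishing combination, shows that they are linearly independent. So $F$ is a combination of them. For a given $\tilde V$, let $V_\pm$ denote the functions accompanying the two signs.

\smallskip
\emph{Selection for $\beta=1$.} Work in the region $w_1>w_2>w_0>0$. The part with $\tilde V={\rm K}_0$ has a pole $w_0^{-2}$ with coefficient proportional to $V_+(s_+)-V_-(s_-)$. Boundedness forces this to vanish. Since $s_+$ and $s_-$ are independent, both functions are constant, hence zero. For the remaining part, at $w_0=0$,
\[
F=\sum_\pm\Big[-s_\pm V_\pm'(s_\pm)\pm\tfrac14(s_+^2-s_-^2)V_\pm(s_\pm)\Big].
\]
Boundedness as $s_+\to\infty$ first excludes ${\rm I}_0$ from $V_+$, and then forces $V_-=0$. So $F$ is a multiple of $F^+[{\rm K}_0,{\rm I}_0]$, which is (\ref{W1}).

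\smallskip
\emph{Selection for $\beta=4$.} Work in the region $w_0>w_1>w_2>0$. The part with $\tilde V={\rm I}_0$ grows like $w_0{\rm I}_1(w_0)[V_+(s_+)+V_-(s_-)]$ as $w_0\to\infty$, so it is absent. Regularity at $w_1=w_2$ makes $V_-$ a multiple of ${\rm I}_0$. Evenness in $w_2$ gives $V_+=V_-$. So $F$ is a multiple of $-\sum_\pm F^\pm[{\rm I}_0,{\rm K}_0]$, which is (\ref{W4}).

\smallskip
\emph{Normalization.} Let all $\nu_a$ of type $p$ equal $\nu>0$, and let all those of type $\lambda$ equal $(1-\delta)\nu$. By (\ref{sig}),
\[
1\ge\F\ge1-2\delta\nu\langle\sigma\rangle\ge1-2\delta\sqrt{2n\nu}.
\]
The product $n\nu$ does not depend on $n$, so $F\to1$ as $\delta\to0$. At $w_0=w_1=w_2=w$, both (\ref{W1}) and (\ref{W4}) equal $w[{\rm I}_0{\rm K}_1+{\rm I}_1{\rm K}_0](w)=1$. Both multiples are therefore $1$. Analytic continuation extends the identification to the whole domain.

\end{document}
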